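\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[Unique continuation from cones]
{The sharp aperture for unique continuation of Schr\"odinger evolutions from cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about uniqueness for the Schr\"odinger equation
\begin{equation}\label{eq}
i\p_t u+\Delta u=Vu,\qquad (x,t)\in\R^n\times\R .
\end{equation}
We ask in how many directions a solution has to be small, at finitely many
instants, before it is forced to vanish.

For two instants and exact vanishing, this is a form of Question Q of Ionescu and
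Kenig \cite{IK}. B.-Y. Zhang \cite{Zh} had shown that a half-line is enough for
the cubic equation in one dimension. Kenig, Ponce and Vega \cite{KPV} treated
general nonlinearities in $\R^n$, using the complement of a convex cone of opening
less than $180^\circ$. In \cite{IK} this set was reduced to a half-space.

Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} replaced vanishing by decay. Guided
by Hardy's uncertainty principle, they proved, for a class of bounded potentials,
that a nonzero solution cannot have Gaussian decay with a large rate at two times.
They later found the optimal rate \cite{EKPV2}, and showed that fast Gaussian decay
in a half-space suffices \cite[Section 5]{EKPV3}. Recent work treats variable
metrics and magnetic fields \cite{FSWZZ}, \cite{MSZ} and discrete sets \cite{JPR}.
We know of no result for a general potential that uses a cone smaller than a
half-space.

The difficulty is geometric. A particle that is outside a half-space at two times
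stays outside in between, and the known proofs begin by showing that decay
persists at the intermediate times. A particle can cross a narrower cone.

There is also an obstruction. Let $g_j$ be a free solution on the line that
vanishes on $(0,\infty)$ at time $t_j$. Then $\prod_jg_j(x_j,t)$ vanishes on an
orthant at $n$ different times. We shall see that this example accounts for all
failures of uniqueness from coaxial circular cones.

We assume throughout that $V$ is complex valued and that
\begin{equation}\label{hyp}
\begin{gathered}
t\mapsto V(\cdot,t)\in L^\infty(\R^n)\ \text{extends continuously to }\im t\le0,\\
\text{holomorphically in }\im t<0 .
\end{gathered}
\end{equation}
This covers every bounded measurable $V(x)$, and also potentials such as
$V_0(x)+V_1(x)\cos\omega t$. No smallness, decay or regularity in $x$ is required.
A solution is a function $u\in C(\R:L^2(\R^n))$ that satisfies Duhamel's formula.
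For $0<\theta\le\pi/2$ let
\[
\Gamma_\theta=\{x=(x_1,x'):\ |x'|\cos\theta<x_1\sin\theta\}
\]
be the circular cone of opening $2\theta$. Our main result is the following
criterion.

\begin{theorem}\label{T1}
Let $n,N\ge2$, let $t_1,\dots,t_N$ be distinct times, and let
$\theta_1,\dots,\theta_N\in(0,\pi/2]$. Put
\[
\sigma=\sin^2\theta_1+\dots+\sin^2\theta_N,\qquad \ell=\min_{j\ne k}|t_j-t_k| .
\]

{\rm (i)} Let $\sigma>1$. If $u$ solves \eqref{eq} and
$e^{a|x|^2}u(\cdot,t_j)\in L^2(\Gamma_{\theta_j})$ for $j=1,\dots,N$, where
\begin{equation}\label{a0}
a\ge \frac{2N}{\ell\,(\sigma-1)^{3/2}},
\end{equation}
then $u\equiv0$.

{\rm (ii)} Let $\sigma\le1$. Then there is a nonzero solution with $V=0$ and
Schwartz data such that $u(\cdot,t_j)=0$ in $\Gamma_{\theta_j}$ for $j=1,\dots,N$.
\end{theorem}

Part (i) is a case of a theorem about arbitrary sets. We write
$S_t=\supp u(\cdot,t)$.

\begin{theorem}\label{T2}
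Let $n\ge1$, let $t_j$ and $\ell$ be as above, and let
$K_1,\dots,K_N\subset\R^n$ be nonempty closed sets with
\[
\sigma=\limsup_{|x|\to\infty}\ \frac1{|x|^2}\sum_{j=1}^N\dist(x,K_j)^2>1 .
\]
If $u$ solves \eqref{eq} and $e^{a\dist(x,K_j)^2}u(\cdot,t_j)\in L^2(\R^n)$ for all
$j$, with $a$ as in \eqref{a0}, then $u\equiv0$. In particular, the supports of
every nonzero solution satisfy
\begin{equation}\label{bessel}
\sum_{j=1}^N\dist(x,S_{t_j})^2\le(1+o(1))\,|x|^2\qquad\text{as }|x|\to\infty .
\end{equation}
\end{theorem}

The same method handles bounded sets and infinitely many times. Hegerfeldt
\cite{He} proved that, for a semibounded Hamiltonian, the probability of finding
the particle in a given region is either always zero or positive on an open set of
times of full measure. For \eqref{eq} the exceptional set is much smaller.

\begin{theorem}\label{T3}
{\rm (i)} Let $u$ be a nonzero solution of \eqref{eq}. Then $S_t=\R^n$ for all but
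countably many $t$. More precisely, $\sum_{t\in I}\dist(B,S_t)^2<\infty$ for every
ball $B$ and every bounded interval $I$. If $V=V(x)$ is real, then
\begin{equation}\label{blaschke}
\sum_{t\in\R}\frac{\dist(B,S_t)^2}{1+t^2}<\infty .
\end{equation}

{\rm (ii)} Let $n\ge2$, let $t_1,t_2,\dots$ be distinct, and let $r_j>0$ satisfy
$\sum_jr_j^2/(1+t_j^2)<\infty$. Then there is a nonzero solution with $V=0$ such
that $u(x,t_j)=0$ for $|x|<r_j$ and all $j$.
\end{theorem}

\underbar{Remarks}

a) A circular cone is a uniqueness set for two times exactly when its opening
exceeds $90^\circ$, and for four times exactly when it exceeds $60^\circ$. Every
open cone is a uniqueness set for sufficiently many times, however these are
chosen. For $n\ge2$, a ball is a uniqueness set for a set of times $E$ and all
bounded real $V(x)$ exactly when $\sum_{t\in E}(1+t^2)^{-1}=\infty$.

b) Inequality \eqref{bessel} has the form of Bessel's inequality. If $u(\cdot,t_j)$
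is supported in a slab with unit normal $\nu_j$, it gives
$\sum_j(x\cdot\nu_j)^2\le|x|^2$. So the slabs are mutually orthogonal, and there are
at most $n$ such times. Taking $V=0$ and the times $0$ and $1/2$, one obtains for
every nonzero $f\in L^2(\R^n)$
\[
\dist(x,\supp f)^2+\dist(x,\supp\hat f\,)^2\le(1+o(1))|x|^2 .
\]

c) The condition on the apertures is optimal, but the rate \eqref{a0} is not. The
hypothesis \eqref{hyp} excludes the potentials that arise from general nonlinear
equations, which the half-space theorems allow. Regularity in $t$ does matter in
such problems: there are smooth potentials, Gevrey in time, with nonzero solutions
that vanish on a disc at all times \cite{FLL}. When $V=0$, $N=2$ and $u$ vanishes
in the cones, Theorem \ref{T1}(i) can also be derived from the microlocal Holmgren
theorem \cite[Theorem 8.5.6]{Ho}, and we claim no novelty for that case.

d) The proof compares an upper bound with a lower bound, as in \cite{EKPV1}, but it
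does so in complex time. Each $t_j$ yields a Gaussian bound of Davies--Gaffney type
(see \cite{Da}, \cite{CS}) whose exponent is essentially a Poisson kernel with pole
at $it_j$. By subharmonicity these exponents add. Far from the poles, the sum says
that a solution of the heat equation decays faster than the heat kernel along a
sequence of balls. We exclude this with a Carleman estimate for the heat operator
and the Cauchy--Riemann operator in time, taken together. The idea that analyticity
in time can replace pseudoconvexity, and its combination with a
Phragm\'en--Lindel\"of argument, come from Robbiano \cite{Ro}, Tataru \cite{Ta} and
Robbiano and Zuily \cite{RZ}; see \cite{LL} for the quantitative theory. The proof of
Theorem \ref{T3}(ii) uses the Hardy space description of the Hankel transform of
order zero, due to de Branges \cite{dB}.

Section 2 extends the solution to complex time and proves the upper bounds.
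Section 3 contains the Carleman estimate and the lower bound. The three theorems are
proved in Section 4.

\section{weighted energy estimates}

Let $\Hp=\{\re\zeta>0\}$ and $\Hp_L=\{\zeta\in\Hp:|\zeta|\le L\}$. An unmarked norm
is an $L^2$ norm. We put
\[
W(\zeta)=V(\cdot,-i\zeta),\quad M_L=\sup_{\Hp_L}\|W(\zeta)\|_\infty,\quad
P_t(\zeta)=\frac14\re\frac1{\zeta-it}.
\]
We shall use the fact that $\log\|F\|$ is subharmonic when $F$ is holomorphic with
values in a Hilbert space. The constant $-\infty$ counts as subharmonic.

\begin{lemma}\label{L21}
Let $u$ solve \eqref{eq}. There is a continuous $U:\overline\Hp\to L^2(\R^n)$,
holomorphic from $\Hp$ to $H^2(\R^n)$, such that
\begin{equation}\label{heat}
U(it)=u(\cdot,t),\qquad \p_\zeta U=\Delta U-WU\quad\text{in }\Hp .
\end{equation}
\end{lemma}

\begin{proof}
Let $U^0(\zeta)=e^{\zeta\Delta}u(\cdot,0)$ and
\[
U^{m+1}(\zeta)=-\zeta\int_0^1e^{(1-s)\zeta\Delta}\,W(s\zeta)U^m(s\zeta)\,ds .
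\]
Each $U^m$ is continuous in $\overline\Hp$ and holomorphic in $\Hp$, with values in
$L^2$. On $\Hp_L$ it satisfies
$\|U^m(\zeta)\|\le(M_L|\zeta|)^m\|u(\cdot,0)\|/m!$. Hence $U=\sum U^m$ is continuous
in $\overline\Hp$ and holomorphic in $\Hp$, and it satisfies Duhamel's formula on
every ray from the origin. On the imaginary axis this gives $U(it)=u(\cdot,t)$. On
the other rays it gives the equation in \eqref{heat} in the sense of distributions.
Then $\Delta U=\p_\zeta U+WU$ is holomorphic with values in $L^2$.
\end{proof}

\begin{lemma}\label{L22}
Let $\rho\ge0$ be Lipschitz on $\R^n$ with $|\nabla\rho|\le1$. For $a>0$,
$|t|\le L$ and $\zeta\in\Hp_L$,
\begin{equation}\label{DG}
\Big\|\exp\Big(\frac{aP_t(\zeta)}{a+P_t(\zeta)}\,\rho^2\Big)U(\zeta)\Big\|
\le e^{2LM_L}\,\|e^{a\rho^2}u(\cdot,t)\| .
\end{equation}
If $V=V(x)\ge0$, the factor $e^{2LM_L}$ can be omitted.
\end{lemma}

\begin{proof}
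By monotone convergence we may assume that $\rho$ is bounded. Put $\eta=\zeta-it$
and $P=P_t(\zeta)=\re\eta/(4|\eta|^2)$. For $0\le s\le1$ let
\[
v(s)=U(it+s\eta),\qquad \phi=b(s)\rho^2,\qquad b(s)=\frac{aP}{as+P}.
\]
For $s>0$, \eqref{heat} and an integration by parts give
\begin{align*}
\frac12\frac d{ds}\int e^{2\phi}|v|^2
&=\int e^{2\phi}\big(\p_s\phi-\re(\eta W)\big)|v|^2\\
&\quad-\int e^{2\phi}\big(\re\eta\,|\nabla v|^2
+2\re(\eta\,\bar v\,\nabla\phi\cdot\nabla v)\big)\\
&\le\int e^{2\phi}\Big(\p_s\phi+\frac{|\nabla\phi|^2}{4P}-\re(\eta W)\Big)|v|^2 .
\end{align*}
Since $b'=-b^2/P$, we have $\p_s\phi+|\nabla\phi|^2/(4P)\le0$. The term
$-\re(\eta W)$ is at most $2LM_L$, and it is at most $0$ if $V=V(x)\ge0$.
Gronwall's inequality yields \eqref{DG}.
\end{proof}

The next lemma adds the exponents that come from different times.

\begin{lemma}\label{L23}
Let $t_1,\dots,t_N$ be at mutual distance at least $\ell$. Let $0\le m_j\le m$,
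$\beta\ge1/(4\ell)$ and $L\ge2\max|t_j|$, and put $\delta=N/(4\beta^2\ell^2)$. Let
$v$ be superharmonic in $\Hp$. Assume that $v\ge0$ in $\Hp_L$, and that
$v\ge\beta m_j$ at the points of $\Hp_L$ where $P_{t_j}=\beta$. Then
\begin{equation}\label{add}
v\ge\sum_{j=1}^N(m_j-m\delta)P_{t_j}-\frac1{2L}\sum_{j=1}^Nm_j
\end{equation}
in $G=\{\zeta\in\Hp:\ |\zeta|<L,\ P_{t_j}(\zeta)<\beta\text{ for all }j\}$.
\end{lemma}

\begin{proof}
The right side of \eqref{add}, which we call $q$, is bounded and harmonic in $G$. On
the imaginary axis, away from the points $it_j$, we have $q\le0$. On $|\zeta|=L$ we
have $P_{t_j}\le1/(2L)$, so again $q\le0$.

The set $\{P_{t_j}=\beta\}$ is a circle of diameter $1/(4\beta)$, tangent to the
imaginary axis at $it_j$. On it, $\re\zeta\le1/(4\beta)$ and
$|\im\zeta-t_j|\le\ell/2$. Hence $P_{t_k}\le1/(4\beta\ell^2)$ for $k\ne j$, and
\[
q\le(m_j-m\delta)\beta+\frac{mN}{4\beta\ell^2}=\beta m_j .
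\]
Thus $v-q$ is superharmonic and bounded below in $G$, and its lower limit is
nonnegative at all but finitely many points of $\p G$. Lindel\"of's maximum
principle gives $v\ge q$.
\end{proof}

\section{lower bound estimates}

In this section we show that Gaussian smallness on a small ball, for large complex
times, spreads exactly as far as the heat kernel suggests. We begin with the
Carleman estimate. Here $z$ is a complex variable, and the norms are taken in
$L^2(\R^n_y\times\mathbb C_z)$.

\begin{lemma}\label{L31}
Let $0<r_0<D$ and $s_0>0$. Put $\mathcal O=\{r_0<|y|<D\}$ and
$\psi(y)=(D-|y|)^2/4$. There are $\gamma\in(0,1]$ and $C>0$ with the following
property. If $0<h\le1$, $s\ge s_0$ and
\[
\Phi(y,z)=(\psi(y)-s)e^{-z}-\gamma|z|^2,
\]
then every $v\in C_0^\infty(\mathcal O\times\{|z|<1\})$ satisfies
\begin{equation}\label{carl}
h^{1/2}\|e^{\Phi/h}v\|\le C\|e^{\Phi/h}(h\p_z-e^zh^2\Delta)v\|
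+C\|e^{\Phi/h}h\p_{\bar z}v\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=e^{\Phi/h}v$ and $E=\|h\nabla g\|^2+\|g\|^2$, where $\nabla=\nabla_y$. The
operator $A=2\nabla\psi\cdot\nabla+\Delta\psi$ is skew-symmetric. Since
$|\nabla\psi|^2=\psi$, the two norms on the right of \eqref{carl} are
$\|\mathcal Lg\|$ and $\|\mathcal Bg\|$, where
\begin{gather*}
\mathcal L=h\p_z+\gamma\bar z+\mathcal M(z),\qquad
\mathcal M(z)=-e^zh^2\Delta+hA-se^{-z},\\
\mathcal B=h\p_{\bar z}+\gamma z .
\end{gather*}
The adjoints are $\mathcal B^*=-h\p_z+\gamma\bar z$ and
$\mathcal L^*=-h\p_{\bar z}+\gamma z+\mathcal M(z)^*$. As $\mathcal M$ is holomorphic
in $z$ and $\mathcal M^*$ is antiholomorphic, we find
\begin{align*}
[\mathcal B,\mathcal B^*]&=2\gamma h,\\
[\mathcal L,\mathcal L^*]&=2\gamma h+2h^3\re(e^z)\,[\Delta,A],\\
[\mathcal L,\mathcal B^*]&=h\mathcal M'(z)=h\,(-e^zh^2\Delta+se^{-z}).
\end{align*}
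Moreover $[\Delta,A]g=4\nabla\cdot(\nabla^2\psi\,\nabla g)+(\Delta^2\psi)g$, and the
derivatives of $\psi$ are bounded in $\mathcal O$. So the first two identities give
\begin{equation}\label{adj}
\|\mathcal B^*g\|^2\le\|\mathcal Bg\|^2+2\gamma hE,\qquad
\|\mathcal L^*g\|^2\le\|\mathcal Lg\|^2+C_1hE,
\end{equation}
with $C_1$ independent of $s$ and of $\gamma,h\in(0,1]$.

For $|z|\le1$ we have $\re e^{\pm z}\ge e^{-1}\cos1>1/6$. Put $c_0=\min(1,s_0)/6$.
The third identity and \eqref{adj} give
\begin{align*}
c_0hE&\le\re\langle[\mathcal L,\mathcal B^*]g,g\rangle
=\re\langle\mathcal B^*g,\mathcal L^*g\rangle
-\re\langle\mathcal Lg,\mathcal Bg\rangle\\
&\le\frac{c_0}{4C_1}\|\mathcal L^*g\|^2+\frac{C_1}{c_0}\|\mathcal B^*g\|^2
+\|\mathcal Lg\|\,\|\mathcal Bg\|\\
&\le\Big(\frac{c_0}4+\frac{2\gamma C_1}{c_0}\Big)hE
+C\big(\|\mathcal Lg\|^2+\|\mathcal Bg\|^2\big).
\end{align*}
The choice $\gamma=\min(1,c_0^2/(8C_1))$ proves \eqref{carl}.
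\end{proof}

By density, \eqref{carl} also holds for $v\in H^2$ with compact support in the same
set. From now on we write
\[
p(\zeta)=\re(1/\zeta)=4P_0(\zeta),\qquad \Omega_T=\{\zeta\in\Hp:|\zeta|>T\}.
\]

\begin{theorem}\label{T31}
Let $\lambda_k\to\infty$, and let $U_k:\Hp\to H^2(\R^n)$ be holomorphic solutions of
\begin{equation}\label{scaled}
\p_\zeta U_k=\lambda_k^{-1}\Delta U_k-W_kU_k .
\end{equation}
Assume that $\|U_k(\zeta)\|+\|W_k(\zeta)\|_\infty$ is bounded on each $\Hp_L$,
uniformly in $k$. Assume also that, for some $\varepsilon,D,T>0$,
\begin{equation}\label{small}
\|U_k(\zeta)\|_{L^2(|y|<\varepsilon)}\le
\exp\big(-\lambda_kD^2p(\zeta)/4+o(\lambda_k)\big)
\end{equation}
locally uniformly in $\Omega_T$. Then for each $r\in(0,D)$ and all sufficiently large
real $\tau$,
\begin{equation}\label{spread}
\|U_k(\tau)\|_{L^2(|y|<r)}\le
\exp\Big(-\lambda_k\frac{(D-r)^2}{8\tau}+o(\lambda_k)\Big).
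\end{equation}
\end{theorem}

Thus solutions that keep some mass in $\{|y|<r\}$ cannot satisfy \eqref{small} with
any $D>r$. This is the lower bound that we need.

\begin{proof}
We may assume that $\varepsilon<r$. Let $\psi$ and $\gamma$ be given by
Lemma \ref{L31} with $r_0=\varepsilon/4$ and $s_0=(D-r)^2/8$. Put
$c=\min(\gamma/4,s_0/12)$. Take $\chi\in C_0^\infty(\mathcal O)$ with $0\le\chi\le1$
and $\chi=1$ for $\varepsilon/2\le|y|\le(D+r)/2$.

By \eqref{scaled} and Cauchy's estimate, for any open $\omega\subset\R^n$,
\[
\|\Delta U_k(\zeta)\|_{L^2(\omega)}\le
C\lambda_k^2\sup_{|\zeta'-\zeta|\le1/\lambda_k}\|U_k(\zeta')\|_{L^2(\omega)}
\]
when $\zeta$ lies in a compact subset of $\Hp$ and $k$ is large. Elliptic estimates
therefore give, locally uniformly in $\Omega_T$,
\begin{equation}\label{grad}
\begin{aligned}
\|U_k(\zeta)\|_{H^1(\R^n)}&\le e^{o(\lambda_k)},\\
\|U_k(\zeta)\|_{H^1(|y|<\varepsilon/2)}&\le e^{-\lambda_kD^2p(\zeta)/4+o(\lambda_k)} .
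\end{aligned}
\end{equation}

Define
\[
F_k(\zeta)=\chi\,e^{\lambda_k\psi/\zeta}\,U_k(\zeta),\qquad
f_k(\zeta)=\lambda_k^{-1}\log\|F_k(\zeta)\| .
\]
The functions $f_k$ are subharmonic in $\Hp$. Call a number $s$ \emph{admissible} if
there is $T_1\ge T$ such that
\begin{equation}\label{adm}
f_k\le s\,p+o(1)\quad\text{uniformly on bounded subsets of }\Omega_{T_1}.
\end{equation}
Since $\psi\le D^2/4$ in $\mathcal O$, the number $D^2/4$ is admissible. We claim that
if $s\ge s_0$ is admissible, then so is $s-c/2$.

After finitely many applications, the claim shows that $s_0$ is admissible. For
$\varepsilon/2\le|y|\le r$ we have $\chi=1$ and $\psi\ge2s_0$. So \eqref{adm} with
$s=s_0$ gives \eqref{spread} on this annulus, and \eqref{small} gives it on
$|y|<\varepsilon$. It remains to prove the claim. Assume \eqref{adm} and put
$T_2=3T_1$.

\smallskip
\emph{Step 1: a gain on the real axis.} Let $\tau$ range over a bounded subset of
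$[T_2,\infty)$. Put $h=\tau/\lambda_k$ and $\zeta=\tau e^z$ with $|z|\le1$. Then
$\zeta$ stays in a compact subset of $\Omega_{T_1}$, and
\[
\lambda_k/\zeta=e^{-z}/h,\qquad \lambda_kp(\zeta)\ge1/(6h).
\]
Let $\kappa\in C_0^\infty(\{|z|<1\})$ equal $1$ for $|z|\le1/2$. Put
$w(y,z)=U_k(y,\tau e^z)$ and $v=\kappa\chi w$. By \eqref{scaled},
\begin{align*}
(h\p_z-e^zh^2\Delta)v&=-h\zeta W_kv+h(\p_z\kappa)\chi w-e^zh^2\kappa[\Delta,\chi]w,\\
h\p_{\bar z}v&=h(\p_{\bar z}\kappa)\chi w .
\end{align*}
We insert this in \eqref{carl}. For large $k$ the term $h\zeta W_kv$ is absorbed by
the left side. Next,
\begin{equation}\label{rel}
e^{\Phi/h}\chi w=e^{-\gamma|z|^2/h}\,e^{-\lambda_ks/\zeta}F_k(\zeta).
\end{equation}
By \eqref{adm}, the terms with a derivative of $\kappa$ thus contribute at most
$e^{-\gamma/(4h)+o(\lambda_k)}$.

The function $[\Delta,\chi]w$ is supported in two regions. In $|y|\le\varepsilon/2$ we
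have $|e^{\Phi/h}|\le e^{\lambda_k(D^2/4-s_0)p}$. In $(D+r)/2\le|y|\le D$ we have
$\psi\le s_0/2$, so that $|e^{\Phi/h}|\le e^{-\lambda_ks_0p/2}$. By \eqref{grad}, each
region contributes at most $e^{-s_0/(12h)+o(\lambda_k)}$. Altogether
\[
\|e^{\Phi/h}v\|\le e^{-c/h+o(\lambda_k)} .
\]
The function $e^{-\lambda_ks/\zeta}F_k(\zeta)$ is holomorphic in $z$. By \eqref{rel}
and the mean value inequality on $|z|\le h^{1/2}$,
\[
e^{-\lambda_ks/\tau}\|F_k(\tau)\|\le Ch^{-1/2}\|e^{\Phi/h}v\| .
\]
Hence, uniformly on bounded subsets of $[T_2,\infty)$,
\begin{equation}\label{gain}
f_k(\tau)\le(s-c)\,p(\tau)+o(1).
\end{equation}

\emph{Step 2: leaving the real axis.} In
$Q=\{|\zeta|>T_2,\ 0<\arg\zeta<\pi/2\}$ consider
\[
H(\zeta)=\frac2\pi\arg\frac{\zeta^2-T_2^2}{\zeta^2+T_2^2}
=\frac2\pi\arctan\frac{4T_2^2\,\re\zeta\,\im\zeta}{|\zeta|^4-T_2^4}.
\]
This is a positive harmonic function, equal to $1$ on the arc $|\zeta|=T_2$. For
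$|\zeta|\ge6T_2$ it satisfies
\begin{equation}\label{hm}
H\le3T_2^2\,p/|\zeta|\le T_2\,p/2 .
\end{equation}
Fix $L>T_2$. By \eqref{adm}, the subharmonic function $f_k-(s-c)p$ is at most
$cp+o(1)$ in $Q\cap\{|\zeta|<L\}$. Its boundary values are therefore at most
$c/T_2+o(1)$ on the inner arc, $c/L+o(1)$ on the outer arc, and $o(1)$ on the
imaginary axis. By \eqref{gain} they are at most $o(1)$ on the real axis. The maximum
principle gives
\[
f_k-(s-c)p\le\frac c{T_2}H+\frac cL+o(1)\qquad\text{in }Q\cap\{|\zeta|<L\}.
\]
The same argument applies in the reflected quadrant. Since $L$ is arbitrary,
\eqref{hm} shows that $f_k\le(s-c/2)p+o(1)$ uniformly on bounded subsets of
$\Omega_{6T_2}$. This proves the claim.
\end{proof}

\section{proof of theorems 1.1, 1.2 and 1.3}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\dist(x,K_j)\le|x|+C$, there are points $x_k$ such that
\[
R_k=|x_k|\to\infty,\qquad \dist(x_k,K_j)/R_k\to b_j\in[0,1],\qquad
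\sum_jb_j^2=\sigma .
\]
In particular $\sigma\le N$. Put $m_j=(b_j-2\varepsilon)_+^2$, with $\varepsilon>0$ so
small that $\sum m_j>\sigma-(\sigma-1)/4$. For large $k$ we have
$\dist(x,K_j)^2\ge m_jR_k^2$ on the ball $B_k=B(x_k,\varepsilon R_k)$.

Let $L\ge2\max|t_j|$. Lemma \ref{L22} with $\rho=\dist(\cdot,K_j)$ gives a constant
$C_L$, independent of $k$, such that for every $j$
\[
\|U(\zeta)\|_{L^2(B_k)}\le
C_L\exp\Big(-\frac{aP_{t_j}(\zeta)}{a+P_{t_j}(\zeta)}\,m_jR_k^2\Big),
\qquad\zeta\in\Hp_L .
\]
So Lemma \ref{L23} applies with $m=1$ and
\[
\beta=\frac N{\ell\sqrt{\sigma-1}},\qquad\delta=\frac{\sigma-1}{4N},\qquad
v=\frac{a+\beta}{aR_k^2}\log\frac{C_L}{\|U\|_{L^2(B_k)}} .
\]
Put $\mu_j=a(m_j-\delta)/(a+\beta)$. As $L$ is arbitrary, \eqref{add} yields
\begin{equation}\label{sum}
R_k^{-2}\log\|U(\zeta)\|_{L^2(B_k)}\le-\sum_j\mu_jP_{t_j}(\zeta)+o(1),
\end{equation}
locally uniformly in the part of $\Hp$ where all $P_{t_j}<\beta$.

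Condition \eqref{a0} says that $\beta/a\le(\sigma-1)/2$. Hence
\[
\sum_j\mu_j>\frac a{a+\beta}\Big(1+\frac{\sigma-1}2\Big)\ge1 .
\]
Choose $D>1$ with $D^2<\sum\mu_j$. As $|\zeta|\to\infty$ in $\Hp$, we have
$P_t\to0$ and $P_t/P_0=|\zeta|^2/|\zeta-it|^2\to1$. So there is $T$ such that, in
$\Omega_T$, all $P_{t_j}<\beta$ and $\sum\mu_jP_{t_j}\ge D^2p/4$.

By \eqref{heat} and \eqref{sum}, the functions
\[
U_k(y,\zeta)=R_k^{n/2}\,U(x_k+R_ky,\zeta)
\]
satisfy the hypotheses of Theorem \ref{T31} with $\lambda_k=R_k^2$. Take $1<r<D$. For
every large $\tau$ we obtain
\[
\|U(\tau)\|_{L^2(B(x_k,rR_k))}\to0\qquad\text{as }k\to\infty .
\]
The ball $B(x_k,rR_k)$ contains $B(0,(r-1)R_k)$. Therefore $U(\tau)=0$ for all large
$\tau$. Since $U$ is holomorphic, $U\equiv0$, and so $u\equiv0$.

To obtain \eqref{bessel}, take $K_j=S_{t_j}$. The decay hypothesis then holds for
every $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
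(i) Let $K_j=\R^n\setminus\Gamma_{\theta_j}$. The function $\dist(x,K_j)$ vanishes
outside $\Gamma_{\theta_j}$ and is at most $|x|\sin\theta_j$, with equality on the
axis of the cone. So Theorem \ref{T2} applies with the same $\sigma$.

(ii) We take a product solution in a high dimension and bring it down to the plane
by means of the wave equation. Let $d>N$ be even. Since $\sigma\le1$, there is a unit
vector $\nu\in\R^d$ with $\nu_j=\sin\theta_j$ for $j\le N$. Put $t_j=0$ for $j>N$.
Fix $\varphi\in C_0^\infty((-\infty,0))$ with $\int\varphi\ne0$, and let
\[
Z(X,t)=\prod_{j=1}^d\big(e^{i(t-t_j)\p^2}\varphi\big)(X_j),\qquad X\in\R^d .
\]
This is a free solution with Schwartz data, and $Z(X,t_j)=0$ when $X_j>0$. Write
$X=x_1\nu+Y$ with $Y\in\nu^\perp$, and define
\[
w(x_1,x_2,t)=\Big[\cos\big(x_2\sqrt{-\Delta_Y}\big)Z(x_1\nu+Y,t)\Big]_{Y=0}.
\]
Applying $\p_{x_2}^2$ to $w$ amounts to applying $\Delta_Y$ to $Z$. Hence $w$ solves
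the free equation in $\R^2$. It is not zero, because $w(0,0,t)=Z(0,t)$ and
$|Z(0,t)|\sim(4\pi t)^{-d/2}|\int\varphi|^d$ as $t\to\infty$.

Let $\tilde Z$ be the Fourier transform of $Z$ in $Y$. Since $d-2$ is even, polar
coordinates in $\nu^\perp$ give
\[
w(x_1,x_2,t)=c_d\int_\R e^{ix_2\xi}\,\xi^{d-2}
\int_{\mathbb S^{d-2}}\tilde Z(x_1,\xi\omega,t)\,d\omega\,d\xi .
\]
The inner integral is a Schwartz function of $(x_1,\xi)$. So $w(\cdot,t)$ is a
Schwartz function.

Now let $j\le N$ and $|x_2|\cos\theta_j<x_1\sin\theta_j$. The projection of the $j$-th
basis vector on $\nu^\perp$ has length $\cos\theta_j$. For $|Y|\le|x_2|$ it follows
that
\[
X_j\ge x_1\sin\theta_j-|x_2|\cos\theta_j>0 .
\]
By the finite speed of propagation for the wave equation, $w(x_1,x_2,t_j)=0$. This
proves (ii) for $n=2$. For $n>2$, multiply $w$ by a Gaussian free solution in
$x_3,\dots,x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
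(i) Let $B$ have center $x_0$. Suppose that $U=0$ on $B\times\Hp$. Then the functions
$U_k(y,\zeta)=U(x_0+y,\zeta/k)$ satisfy the hypotheses of Theorem \ref{T31} with
$\lambda_k=k$ and any $D$. Since $U(\tau/k)\to u(\cdot,0)$ in $L^2$, \eqref{spread}
gives $u(\cdot,0)=0$, which is excluded. So we can fix $\zeta_0\in\Hp$ with
$\|U(\zeta_0)\|_{L^2(B)}>0$.

Let $t_1,\dots,t_N$ be distinct, and put $m_j=\dist(B,S_{t_j})^2$. Let $L>|\zeta_0|$
and $L\ge2\max|t_j|$. In Lemma \ref{L22} take $\rho=\dist(\cdot,S_{t_j})$ and let
$a\to\infty$. This gives
\[
\|U\|_{L^2(B)}\le C_Le^{-m_jP_{t_j}}\ \text{ in }\Hp_L,\qquad
C_L=e^{2LM_L}\sup_{|t|\le L}\|u(\cdot,t)\| .
\]
Apply Lemma \ref{L23} to $v=\log(C_L/\|U\|_{L^2(B)})$ and let $\beta\to\infty$. We
obtain
\begin{equation}\label{final}
\sum_{j=1}^Nm_j\Big(P_{t_j}(\zeta_0)-\frac1{2L}\Big)
\le\log\frac{C_L}{\|U(\zeta_0)\|_{L^2(B)}} .
\end{equation}
The right side does not depend on $N$ or on the $t_j$.

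Given a bounded interval $I$, fix $L>|\zeta_0|$ so large that $|t|\le L/2$ and
$P_t(\zeta_0)\ge1/L$ for all $t\in I$. Then \eqref{final} shows that
$\sum_{t\in I}\dist(B,S_t)^2<\infty$. If $S_t\ne\R^n$, then $\dist(B,S_t)>0$ for some
ball with rational center and radius. So there are only countably many such $t$.

If $V=V(x)$ is real, adding a constant to $V$ does not change the sets $S_t$. We may
thus assume that $V\ge0$. Then \eqref{final} holds with $C_L=\|u(\cdot,0)\|$, and we
can let $L\to\infty$. Since $P_t(\zeta_0)\ge c/(1+t^2)$ for some $c>0$, this proves
\eqref{blaschke}.

(ii) It suffices to treat $n=2$, since we can multiply by a solution in the other
variables. Let $\mathcal H^2$ be the Hardy space of $\Hp$. By the Paley--Wiener
theorem, each $F\in\mathcal H^2$ is the Laplace transform of some
$f\in L^2(0,\infty)$. Let $u_F$ be the radial free solution whose initial datum
$u_0\in L^2(\R^2)$ is given by $\int e^{-ix\cdot\xi}u_0\,dx=4\pi f(|\xi|^2)$. Then
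$F(\zeta)=(e^{\zeta\Delta}u_0)(0)$.

Write $e^{(it+1/w)\Delta}=e^{\Delta/w}e^{it\Delta}$, use the heat kernel, and
substitute $s=|x|^2/4$. Regarding $u_F$ as a function of $|x|$, we get
\begin{equation}\label{lap}
\frac1w\,F\Big(it+\frac1w\Big)=\int_0^\infty e^{-sw}\,u_F(2\sqrt s,t)\,ds,
\qquad w\in\Hp .
\end{equation}

The series $\sum r_j^2P_{t_j}$ converges locally uniformly in $\Hp$, so it is the real
part of a holomorphic function $\Psi$. The functions
\[
F(\zeta)=\frac{e^{-\Psi(\zeta)}}{1+\zeta},\qquad
F_j(\zeta)=\exp\Big(\frac{r_j^2}{4(\zeta-it_j)}\Big)F(\zeta)
\]
are bounded by $|1+\zeta|^{-1}$, so they belong to $\mathcal H^2$. They are related by
\[
F(it_j+1/w)=e^{-r_j^2w/4}F_j(it_j+1/w).
\]
By \eqref{lap} and the uniqueness of the Laplace transform, the function
$s\mapsto u_F(2\sqrt s,t_j)$ is the translate by $r_j^2/4$ of a function supported in
$[0,\infty)$. Therefore $u_F(x,t_j)=0$ for $|x|<r_j$. Finally $u_F\not\equiv0$,
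because $F\not\equiv0$.
\end{proof}

\end{document}
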